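\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\IM}{{\rm Im}\,}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Df}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title[The Goursat problem without the Fredholm condition]{Convergent and divergent solutions of the Goursat problem without the Fredholm condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
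We consider the analytic Goursat problem of any order in two complex variables when the Fredholm condition of Miyake and Yoshino fails, so that several characteristic roots lie on one circle. Assuming these roots simple, we find all principal symbols at the origin for which the formal solutions of every linear equation converge. There must be exactly two roots on the circle, their ratio must satisfy the Brjuno condition, and the problem with frozen principal part must have only convergent solutions. We also prove convergence for fully nonlinear equations. For equations of second order the answer is complete.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Goursat problem
\begin{equation}\label{eq:lin}
\left\{\begin{array}{l}
P(t,z,\partial_t,\partial_z)u(t,z)=f(t,z)\\
u(t,z)-v(t,z)=O(t^jz^{\alpha})
\end{array}\right.
\end{equation}
and its fully nonlinear version. Here $j,\alpha\geq1$, the operator $P$ has order $m=j+\alpha$, and its coefficients, $f$ and $v$ are holomorphic near $0\in\CC^2$. We ask when the formal power series solutions converge.

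The classical answer assumes the spectral condition (see \cite{G,W}). Miyake and Yoshino \cite{MY} replaced it by a necessary and sufficient condition for the Fredholm property, and Michalik \cite{Mic} rewrote their condition as a gap between characteristic roots. If the roots $\lambda_1,\dots,\lambda_m$ at the origin are ordered by decreasing modulus, it reads $|\lambda_\alpha|>|\lambda_{\alpha+1}|$. The theorems of \cite{Mic} on analytic continuation and summability all require a gap of this kind.

We deal with the remaining, \emph{critical} case $|\lambda_\alpha|=|\lambda_{\alpha+1}|$, which includes every real elliptic equation of second order. Leray \cite{Le} discovered that small divisors occur here. For a homogeneous second order operator with constant coefficients he found the exact condition for convergence, $\liminf|1-\omega^n|^{1/n}>0$, where $\omega$ is the ratio of the roots. Yoshino treated complex parameters and more variables \cite{Yo1,Yo2}, as well as nonlinear problems \cite{Yo3,Yo4}. Ebenfelt and Render \cite{ER} gave Diophantine conditions for powers of the Laplacian perturbed by a potential. To our knowledge, no necessary and sufficient condition was known for operators with variable principal part.

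Our main result (Theorem \ref{th:main}) gives such a condition in every order, provided that the roots on the circle $|\lambda|=|\lambda_\alpha|$ are simple. Fix a critical principal symbol $p$ at the origin. The formal solutions of all problems (\ref{eq:lin}) with this symbol converge if and only if
\begin{itemize}
\item exactly two roots lie on the circle,
\item their ratio is $e^{2\pi i\theta}$ with a Brjuno number $\theta$, and
\item the formal solutions converge for the operator $p(\partial_t,\partial_z)$ itself.
\end{itemize}
In particular, with three or more roots on the circle no arithmetic condition prevents divergence. With two roots, the Brjuno condition is needed even when the recursion for the Taylor coefficients has no small divisors. The sufficiency extends to fully nonlinear equations under a Brjuno type form of the last condition, which is automatic for $m=2$ and for almost every critical symbol.

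For convergence we use characteristic coordinates in the manner of Lewy \cite{Lw}, for two characteristic families only, and the counting method of Siegel and Brjuno \cite{S,B}. For divergence we first turn convergence into a uniform estimate, by the polynomial dependence argument of Ilyashenko and P\'erez-Marco \cite{I,PM}. We then violate this estimate in two ways. One uses Yoccoz's construction \cite{Y} and the classical reduction to a functional equation (compare \cite[Example 1]{Mic}). The other uses an exchange of arcs on the circle.

We begin with notation, conditions on the symbol and small divisors. Then we prove convergence (Theorem \ref{th:conv}). The lemmas of Section \ref{sec:crucial} lead to the divergence results (Theorems \ref{th:brj} and \ref{th:three}), and Section \ref{sec:main} contains the characterisation.

\section{Notation}
We write $\DD$ and $\TT$ for the unit disc and circle, and $E:=t\partial_t+z\partial_z$. The letters $C,K,c$ stand for positive constants, which may change from line to line. Let $H_n$ be the space of homogeneous polynomials of degree $n$. The component of a formal series $u$ in $H_n$ is $u_n$, and the \emph{order} of $u$ is the least $n$ with $u_n\neq0$. We identify $u\in H_n$ with a sequence, and define its norm, by
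$$u=\sum_{k=0}^n\binom nk u[k]\,t^kz^{n-k},\qquad \|u\|:=\max_k|u[k]|.$$
Thus $\|u\|$ is the least $C$ such that $C(t+z)^n$ majorises $u$. Hence $\|uv\|\leq\|u\|\|v\|$, and a series converges if and only if $\|u_n\|\leq C^{n+1}$. For vectors we take the maximum over the components. The same notation is used in other pairs of variables.

For a form $b(\lambda,\zeta)=\sum_{l=0}^db_l\lambda^l\zeta^{d-l}$ we put $b(\lambda):=b(\lambda,1)$ and $(b(S)u)[k]:=\sum_lb_lu[k+l]$ for $0\leq k\leq n-d$. Then
$$b(\partial)u:=b(\partial_t,\partial_z)u=\frac{n!}{(n-d)!}\,b(S)u\qquad(u\in H_n).$$

A function is \emph{$M$-bounded} if it is holomorphic and bounded by $M$ on the bidisc of radius $1/M$. Let $\Phi=(\Phi^1,\Phi^2)$ be an $M$-bounded map tangent to the identity. For every $\varepsilon>0$ there is $K=K(M,\varepsilon)$ such that every series $f$ of order at least $N$ satisfies
\begin{equation}\label{eq:comp}
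\|(f\circ\Phi)_{N+k}\|\leq e^{\varepsilon N}K^k\max_{n\leq N+k}\|f_n\|\qquad(k\geq0).
\end{equation}
Indeed, $\Phi^1+\Phi^2$ is majorised by $s/(1-K_0s)$ with $s=t+z$, and we apply Cauchy's inequality to $(1-K_0s)^{-n}$ on a small circle.

\section{Conditions on the symbol}
Together with (\ref{eq:lin}) we consider the problem
\begin{equation}\label{eq:nonlin}
F\big(t,z,(\partial^\gamma u)_{|\gamma|\leq m}\big)=0,\qquad u-v=O(t^jz^\alpha),
\end{equation}
with holomorphic $F$ and $v$. The \emph{symbol} of a formal solution $u$ is $p(\lambda,\zeta)=\sum_{l=0}^ma_l\lambda^l\zeta^{m-l}$, where $a_l$ is the derivative of $F$ with respect to $\partial_t^l\partial_z^{m-l}u$ at the $m$-jet of $u$ at the origin. For (\ref{eq:lin}) it is the principal symbol of $P$ at the origin. We always assume $p\neq0$.

\begin{Df}
The form $p$ has the \emph{convergence property} if every formal solution of every linear problem (\ref{eq:lin}) with symbol $p$ converges.
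\end{Df}

The map $p(S)\colon t^jz^\alpha H_N\to H_N$ has the Toeplitz matrix $T_N=(a_{j+l-k})_{k,l=0}^N$. If all $T_N$ are invertible, then (\ref{eq:lin}) has exactly one formal solution. Let $\tau_N$ be the maximum of $1$ and the moduli of the entries of $T_N^{-1}$, with $\tau_N=\infty$ if $T_N$ is singular. We use two conditions, each required for some $N_0\geq1$:
\begin{gather}
\tau_N\leq C^N\quad\text{for }N\geq N_0,\tag{L}\label{L}\\
\sum_{2^k\geq N_0}2^{-k}\log\max_{N_0\leq N\leq2^k}\tau_N<\infty.\tag{B}\label{B}
\end{gather}

\begin{Prop}\label{pr:L}
All formal solutions of all problems (\ref{eq:lin}) with $P=p(\partial)$ converge if and only if (\ref{L}) holds.
\end{Prop}
\begin{proof}
Sufficiency is clear. If (\ref{L}) fails, there are $N_1<N_2<\dots$ and $w_k\in t^jz^\alpha H_{N_k}$ with $\|w_k\|\geq k^{N_k}$ and $\|p(S)w_k\|\leq1$. Then $u=\sum w_k$ diverges and $p(\partial)u$ converges.
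\end{proof}

Let $|\lambda_1|\geq\dots\geq|\lambda_m|$ be the roots of $p(\lambda)$, completed by $\infty$ if $a_m=0$. If $\lambda_\alpha=0$ or $\lambda_{\alpha+1}=\infty$, then every $T_N$ is strictly triangular and (\ref{L}) fails. Otherwise we rescale $t$ so that
$$|\lambda_\alpha|>1>|\lambda_{\alpha+1}|\qquad\text{or}\qquad|\lambda_\alpha|=|\lambda_{\alpha+1}|=1 .$$
This does not affect (\ref{L}), and (\ref{B}) always refers to the rescaled symbol. The roots $\mu_1,\dots,\mu_r$ lying on $\TT$ are called \emph{critical}, so $r=0$ or $r\geq2$. \emph{Until Section \ref{sec:main} we assume that the critical roots are simple.}

We factorise $p=q_-q_0q_+$, where the forms $q_-,q_0,q_+$ have degrees $m_-,r,m_+$ and carry the roots inside, on and outside $\TT$. Put
$$p_i:=p/(\lambda-\mu_i\zeta),\qquad r_-:=j-m_-,\qquad r_+:=\alpha-m_+.$$
Then $r_-+r_+=r$, and $r_\pm\geq1$ if $r>0$. Fix $\vartheta\in(0,1)$ such that $q_-q_+$ has no roots in $\vartheta\leq|\lambda|\leq1/\vartheta$. If $r=2$ we write
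$$\omega=e^{2\pi i\theta}:=\frac{\mu_1}{\mu_2},\qquad A:=\frac{q_-(\mu_2)q_+(\mu_1)}{q_-(\mu_1)q_+(\mu_2)}.$$

For large $n$, every $h\in H_n$ with $p(S)h=0$ has a unique decomposition
\begin{equation}\label{eq:dec}
h[k]=\sum_{i=1}^rg_i\mu_i^k+h^-[k]+h^+[k],\qquad q_\pm(S)h^\pm=0.
\end{equation}
Here $h^-$ is determined by the vector $g^-$ of its first $m_-$ entries, $h^+$ by the vector $g^+$ of its last $m_+$ entries, and
$$|h^-[k]|\leq C\vartheta^k|g^-|,\qquad|h^+[k]|\leq C\vartheta^{n-k}|g^+|.$$
With $g^0:=(g_i)$, the norm of $g=(g^-,g^+,g^0)\in\CC^m$ is comparable to $\|h\|$, uniformly in $n$. For $u\in H_n$ define
$$\Bo u:=\Big((u[k])_{k<m_-},\ (u[n-k])_{k<m_+},\ \big((q_-(S)u)[k]\big)_{k<r_-},\ \big((q_+(S)u)[n-m_+-k]\big)_{k<r_+}\Big).$$
This is a fixed invertible linear function of the first $j$ and the last $\alpha$ entries of $u$. So $\Bo u=0$ means $u=O(t^jz^\alpha)$. For $h$ as in (\ref{eq:dec}),
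\begin{equation}\label{eq:Bh}
\Bo h=\big(g^-+B_-g^0,\ g^++B_+(\mu_i^ng_i)_i,\ B_1g^0,\ B_2(\mu_i^ng_i)_i\big)+O(\vartheta^n|g|),
\end{equation}
where $B_\pm$ are constant matrices, $B_1=(q_-(\mu_i)\mu_i^k)_{k<r_-,\,i}$ and $B_2=(q_+(\mu_i)\mu_i^{-m_+-k})_{k<r_+,\,i}$. By Vandermonde's formula, all maximal minors of $B_1$ and $B_2$ are nonzero. Finally, put
$$\|g\|_*:=\|g\|+\max_{i,k}\Big|\sum_{l<k}\mu_i^{-l}g[l]\Big|\qquad(g\in H_N).$$

\begin{Lem}\label{le:toep}
\begin{enumerate}
\item[(a)] The map $p(S)\colon H_{N+m}\to H_N$ has a right inverse $G$ with $\|Gg\|\leq C\|g\|_*$ and
$|(Gg)[k]|\leq C\sum_{l<k}|g[l]|+C\sum_l\vartheta^{|k-l|}|g[l]|$.
\item[(b)] $\|u\|\leq C\tau_N(\|p(S)u\|_*+|\Bo u|)$ for $u\in H_{N+m}$.
\item[(c)] Let $N$ be large. If $r=0$ then $\tau_N\leq C$. If $r=2$ then
$1/\tau_N\geq c|1-A\omega^{N+j+1}|-C\vartheta^N$.
\end{enumerate}
\end{Lem}
\begin{proof}
Near $\TT$ we have $1/p(\lambda)=\sum_ic_i/(\lambda-\mu_i)+\sum_{l\in\ZZ}e_l\lambda^l$ with $|e_l|\leq C\vartheta^{|l|}$. Extend $g$ by zero and put
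$$(Gg)[k]:=\sum_ic_i\sum_{l<k}\mu_i^{k-1-l}g[l]+\sum_le_lg[k+l].$$
This gives (a). For (b), note that $h:=u-Gp(S)u$ solves $p(S)h=0$. Its inner entries solve a system with matrix $T_N$ whose right-hand side has at most $m$ nonzero entries, each $O(|\Bo h|)$.

The columns of $T_N^{-1}$ have the form $Gg-h$, where $g$ is a unit vector, $p(S)h=0$ and $\Bo h=\Bo Gg$. So (c) follows from Cramer's rule applied to (\ref{eq:Bh}). Indeed, up to $O(\vartheta^n)$ its determinant has modulus $1$ for $r=0$, and $|q_-(\mu_1)q_+(\mu_2)||1-A\omega^{n-m_+}|$ for $r=2$, where $n-m_+=N+j+1$.
\end{proof}

\section{Small divisors}
For irrational $\theta$ put $\Omega(q):=\max_{1\leq n\leq q}|1-\omega^n|^{-1}$. One calls $\theta$ a \emph{Brjuno number} if $\sum_k2^{-k}\log\Omega(2^k)<\infty$. Let $\beta_0:={\rm dist}(\theta,\ZZ)$ and $\beta_{i+1}:={\rm dist}(1/\beta_i,\ZZ)$. It is well known (see \cite{B,Y}) that an equivalent condition is
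\begin{equation}\label{eq:brj}
\sum_{i\geq0}\beta_0\cdots\beta_{i-1}\log(1/\beta_i)<\infty.
\end{equation}

A set $\mathcal S\subset\NN$ is \emph{$q$-separated} if distinct points of $\mathcal S\cup\{0\}$ are at distance at least $q$. A sequence $\sigma_n\geq1$ is \emph{admissible} if there are nondecreasing numbers $L_k\geq1$ ($k\geq k_0$) such that $\sum2^{-k}\log L_k<\infty$ and each set $\{n\colon\sigma_n>L_k\}$ is $2^k$-separated.

Given $K\geq1$ and a series $c(s)=\sum_{n\geq1}c_ns^n$ with $c_n\geq0$, define $Q_n$ by
\begin{equation}\label{eq:Q}
\sum_{n\geq1}Q_ns^n=s+\frac{(s+c(s))^2}{1-K(s+c(s))}.
\end{equation}
Then $Q_n\geq1$ is a polynomial with nonnegative coefficients in $c_1,\dots,c_{n-1}$. The next lemma is the argument of Siegel and Brjuno.

\begin{Lem}\label{le:siegel}
If $c_n\leq C\sigma_n\sigma_n'Q_n$ with admissible $\sigma$ and $\sigma'$, then $c(s)$ converges.
\end{Lem}
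\begin{proof}
The recursion $\bar c_n=CQ_n(\bar c)$ defines a convergent series, by the implicit function theorem. By induction, $c_n\leq\bar c_n\max\prod\sigma_l\sigma_l'$. The maximum is over rooted trees with positive integer labels and root label $n$, in which the labels of the children of a vertex $l$ are smaller than $l$ and have sum at most $l$. The product is over all vertices.

Let $\mathcal S$ be $q$-separated. A subtree with root $l\in\mathcal S$ has at most $2l/q-1$ vertices in $\mathcal S$. To see this by induction, consider the $d$ descendants in $\mathcal S$ nearest to the root. If $d=0$, use $l\geq q$. If $d=1$, the descendant has label at most $l-q$. If $d\geq2$, the count is at most $1+2l/q-d$. Hence the whole tree has at most $2n/q$ vertices in $\mathcal S$, and at most $2n$ vertices in all. Therefore
$$\sum\log\sigma_l\leq2n\log L_{k_0}+2n\sum_{k\geq k_0}2^{-k}\log L_{k+1}\leq Cn,$$
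and likewise for $\sigma'$.
\end{proof}

\begin{Lem}\label{le:adm}
Let $r=2$ and let $\theta$ be a Brjuno number. Then $\max(1,|1-\omega^n|^{-1})$ is admissible. If (\ref{B}) holds, then $\tau_n$, replaced by $1$ for $n<N_0$, is admissible. If (\ref{L}) holds, then $\tau_{N_0}\cdots\tau_n\leq C^n$.
\end{Lem}
\begin{proof}
For the first claim take $L_k=2\Omega(2^k)$. Next let $\mathcal S_k:=\{n>2^k\colon\tau_n>C_1\Omega(2^k)\}$. Since $\vartheta^{2^k}\Omega(2^k)\to0$, Lemma \ref{le:toep}(c) gives $|1-A\omega^{n+j+1}|\leq1/(5\Omega(2^k))$ on $\mathcal S_k$, if $C_1$ is large and $k\geq k_0$. Then $|1-\omega^{n-n'}|<1/\Omega(2^k)$ for $n,n'\in\mathcal S_k$, so $\mathcal S_k$ is $2^k$-separated. The second claim follows with $L_k=C_1\Omega(2^k)+\max_{N_0\leq n\leq2^k}\tau_n$.

Assume (\ref{L}). The numbers $\tau_l$, $l\geq N_0$, are bounded outside $\bigcup_{k\geq k_0}\mathcal S_k$. To any other $l\leq n$ assign the largest $k$ with $l\in\mathcal S_k$. For given $k$, at most one such $l$ satisfies $l\leq2^{k+1}$, and then $\log\tau_l\leq C2^k$. There are at most $n2^{-k}$ others, and they satisfy $\tau_l\leq C_1\Omega(2^{k+1})$. Summing over $2^k<n$ we get $\sum\log\tau_l\leq Cn$.
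\end{proof}

\section{Convergent solutions}
In this section either $r=0$, or $r=2$ and $\theta$ is irrational. Let $u$ be a formal solution of (\ref{eq:nonlin}). Subtracting $v$ and a multiple of $t^jz^\alpha$, we may assume that $u=O(t^jz^\alpha)$ and that the $m$-jet of $u$ vanishes at the origin. Let $\mathbf U$ be the vector with components $t$, $z$ and $\partial^\gamma u$, $|\gamma|\leq m$.

We introduce formal coordinates $(t,z)=\Phi(x,y)$ and put
$$U:=\mathbf U\circ\Phi,\qquad V^l:=(\partial_t^l\partial_z^{m-l}u)\circ\Phi,\qquad X_i:=\partial_x-\mu_i\partial_y.$$
For $r=0$ let $\Phi$ be the identity. For $r=2$ the principal symbol of the linearised equation factorises as
$$(\lambda-\tilde\mu_i(\mathbf U))\sum_{l<m}b_{il}(\mathbf U)\lambda^l\qquad(i=1,2),$$
with holomorphic $\tilde\mu_i,b_{il}$ and $\tilde\mu_i(0)=\mu_i$. We require that $\Phi$ be tangent to the identity and that
\begin{equation}\label{eq:Phi}
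X_i\Phi^2+\tilde\mu_i(U)X_i\Phi^1=0\quad(i=1,2),\qquad\Phi^1=O(x),\quad\Phi^2=O(y).
\end{equation}
Put $M_n:=(n+1)\|U_n\|$, $M_n':=(n+1)\|\Phi_{n+1}\|$ and $c_n:=M_n+M_n'$ for $n\geq1$.

\begin{Lem}\label{le:main}
For $r=2$ the system (\ref{eq:Phi}) has a unique formal solution. If $K$ in (\ref{eq:Q}) is large, then
$$M_n\leq C\tau_nQ_n\qquad\text{and, for $r=2$,}\qquad M_n'\leq C|1-\omega^n|^{-1}(M_n+Q_n).$$
\end{Lem}
\begin{proof}
The majorant $\sum(n+1)\|f_n\|s^n$ of a product is dominated by the product of the majorants. So for holomorphic $\varphi$, the majorant of $\varphi(U)-\varphi(0)$ is dominated by $Cc(s)/(1-Kc(s))$, and its part that is nonlinear in $U$ contributes $O(Q_n/n)$ in degree $n$.

\medskip
\textit{Step 1. Integration along a critical characteristic.}
For $g\in H_{n-1}$ put $|g|_i:=n^{-1}\max_k|\sum_{l<k}\mu_i^{-l}g[l]|$. Then $|g|_i\leq\|g\|$, and for $w\in H_n$
\begin{equation}\label{eq:osc}
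|X_iw|_i=\max_k|\mu_i^{-k}w[k]-w[0]|\leq2\|w\|.
\end{equation}
Let $f\in H_{n_1}$ and $w\in H_{n_2}$. We may estimate $fX_iw$ directly, or write it as $X_i(fw)-wX_if$. Thus $|fX_iw|_i\leq2(\min(n_1,n_2)+1)\|f\|\|w\|$, and so
\begin{equation}\label{eq:bil}
(n_1+n_2+1)|fX_iw|_i\leq4(n_1+1)\|f\|\,(n_2+1)\|w\|.
\end{equation}

\textit{Step 2. The coordinates.}
Put $w_i:=\Phi^2_{n+1}+\mu_i\Phi^1_{n+1}$. In degree $n$ the system (\ref{eq:Phi}) reads
$$X_iw_i=-\big((\tilde\mu_i(U)-\mu_i)X_i\Phi^1\big)_n,\qquad w_1[0]=w_2[0],\qquad\mu_1^{-1}w_1[n+1]=\mu_2^{-1}w_2[n+1].$$
The right-hand side involves only $\Phi_1,\dots,\Phi_n$. By (\ref{eq:osc}) the last two conditions imply
$$\|\Phi_{n+1}\|\leq C|1-\omega^n|^{-1}(|X_1w_1|_1+|X_2w_2|_2).$$
So this square linear system is uniquely solvable. By (\ref{eq:bil}), $(n+1)|X_iw_i|_i\leq C(M_n+Q_n)$, which gives the estimate of $M_n'$.

\medskip
\textit{Step 3. The equations for $U$.}
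We have $\|\Phi_n\|=O(Q_n/n)$. A component $W=(\partial^\gamma u)\circ\Phi$ with $|\gamma|<m$ satisfies $EW=W'E\Phi^1+W''E\Phi^2$, where $W',W''$ are components of $U$ and $E=x\partial_x+y\partial_y$. Hence also $\|W_n\|=O(Q_n/n)$. Now $F(U)=0$ gives
\begin{equation}\label{eq:e1}
\Big\|\sum_la_lV^l_n\Big\|=O(Q_n/n).
\end{equation}
For $l<m$ the form $V^{l+1}d\Phi^1+V^ld\Phi^2$ is exact. Therefore
$$(\partial_xV^l-\partial_yV^{l+1})\,dx\wedge dy=-dV^{l+1}\wedge d(\Phi^1-x)-dV^l\wedge d(\Phi^2-y),$$
and in degree $n-1$ we obtain
\begin{equation}\label{eq:e2}
V^l_n[k+1]-V^{l+1}_n[k]=O(Q_n/n)\qquad(0\leq k<n).
\end{equation}
Let $r=2$. Differentiating $F(\mathbf U)=0$ with respect to $z$ we get
$$\sum_{l<m}b_{il}(\mathbf U)(\partial_t-\tilde\mu_i(\mathbf U)\partial_z)\partial_t^l\partial_z^{m-l}u=F_0(\mathbf U)$$
with holomorphic $F_0$. By (\ref{eq:Phi}) this becomes $\sum_{l<m}b_{il}(U)X_iV^l=F_0(U)X_i\Phi^1$. Only derivatives along $X_i$ occur here, so (\ref{eq:bil}) yields
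\begin{equation}\label{eq:e3}
\Big|X_i\sum_{l<m}b_{il}(0)V_n^l\Big|_i=O(Q_n/n).
\end{equation}

\textit{Step 4. Application of Lemma \ref{le:toep}.}
Define $w\in H_{n+m}$ by $w[k]:=V_n^0[k]$ for $k\leq n$ and $w[n+l]:=V_n^l[n]$ for $l\leq m$. By (\ref{eq:e2}),
$$w[k+l]=V_n^l[k]+O(Q_n/n)\qquad(0\leq k\leq n,\ 0\leq l\leq m).$$
The Goursat conditions give $V^l_n[0]=0$ for $l<j$ and $V_n^l[n]=0$ for $l>j$. So $|\Bo w|=O(Q_n/n)$. By (\ref{eq:e1}), $g:=p(S)w$ satisfies $\|g\|=O(Q_n/n)$. Since $g=(S-\mu_i)p_i(S)w$, we have
$$\sum_{l<k}\mu_i^{-l-1}g[l]=\mu_i^{-k}(p_i(S)w)[k]-(p_i(S)w)[0].$$
For $k\leq n$ this is $O(Q_n/n)$ by (\ref{eq:e3}) and (\ref{eq:osc}), because $p_i(\lambda)=\sum_lb_{il}(0)\lambda^l$. Thus $\|g\|_*=O(Q_n/n)$, and Lemma \ref{le:toep}(b) gives the estimate of $M_n$.
\end{proof}

For a linear equation $\tilde\mu_i$ depends only on $(t,z)$, so $\Phi$ depends only on $P$.

\begin{Lem}\label{le:linear}
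Suppose that the coefficients of $P$ and the maps $\Phi,\Phi^{-1}$ are $M$-bounded, and let $\varepsilon>0$. There is $K=K(p,M,\varepsilon)$ with the following property. If $u=O(t^jz^\alpha)$ has order at least $N+m$, where $N\geq1$, then
$$\|u_{N+m+k}\|\leq e^{\varepsilon N}K^{k+1}\tau_N\cdots\tau_{N+k}\max_{n\leq N+k+1}\|(Pu)_n\|\qquad(k\geq0)$$
whenever $\tau_N,\dots,\tau_{N+k}$ are finite.
\end{Lem}
\begin{proof}
Let $f:=Pu$ and $e_n:=(n+1)(\|(f\circ\Phi)_n\|+\|((\partial_zf)\circ\Phi)_n\|)$. Define $M_n$ using only the components $(\partial^\gamma u)\circ\Phi$ of $U$. The equations of Step 3 are now linear in these components, in $f\circ\Phi$ and in $(\partial_zf)\circ\Phi$, and their coefficients are convergent. So Steps 3 and 4 give
$$M_n\leq K\tau_n\Big(e_n+\sum_{k\geq1}K^k(M_{n-k}+e_{n-k})\Big).$$
Since $M_n=0$ for $n<N$ and $e_n=0$ for $n<N-1$, induction yields $M_{N+k}\leq K^{k+1}\tau_N\cdots\tau_{N+k}\max_{n\leq N+k}e_n$ with a larger $K$. It remains to apply (\ref{eq:comp}) to $\Phi$ and to $\Phi^{-1}$.
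\end{proof}

\begin{Th}\label{th:conv}
\begin{enumerate}
\item[(a)] Suppose that $r=0$, or that $r=2$, $\theta$ is a Brjuno number and (\ref{B}) holds. Then every formal solution of (\ref{eq:nonlin}) with symbol $p$ converges.
\item[(b)] If $r=2$, $\theta$ is a Brjuno number and (\ref{L}) holds, then $p$ has the convergence property.
\end{enumerate}
\end{Th}
\begin{proof}
(a) By Lemmas \ref{le:toep}(c), \ref{le:adm} and \ref{le:main} we have $c_n\leq C\sigma_n\sigma_n'Q_n$ with admissible sequences. Finitely many $n$ are absorbed into $C$, since $Q_n\geq1$. By Lemma \ref{le:siegel}, $\Phi$ and $u\circ\Phi$ converge, and hence so does $u$.

(b) Step 2 above, with $U$ replaced by $\Phi$, gives $c_n\leq C|1-\omega^n|^{-1}Q_n$. So $\Phi$ converges. Subtract from $u$ first $v$ and then a Taylor polynomial, and apply Lemma \ref{le:linear} with $N=N_0$ together with the last claim of Lemma \ref{le:adm}.
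\end{proof}

\section{Crucial lemmas for divergence}\label{sec:crucial}
In this section and the next, $T_N$ is invertible for $N\geq N_0$. Let $\mathcal X$ be the Banach space of series with $\sup_n\|f_n\|<\infty$. Consider the complete metric space of pairs $(P,f)$, where $P$ has symbol $p$ and coefficients in $\mathcal X$, and $f\in\mathcal X$ has order at least $N_0$. For each pair, $Pu=f$ has a unique formal solution $u=O(t^jz^\alpha)$ of order at least $N_0+m$. We say that \emph{divergence is generic} if the pairs with convergent $u$ form a meagre set. By Baire's theorem, $p$ then fails to have the convergence property.

\begin{Lem}\label{le:unif}
Suppose that divergence is not generic. Then for every $M$ there is $K$ such that
\begin{equation}\label{U}
\|u_n\|\leq K^n\max_{l\leq n}\|(Pu)_{l-m}\|
\end{equation}
for all $P$ with symbol $p$ and $M$-bounded coefficients, and all $u=O(t^jz^\alpha)$ of order at least $N_0+m$.
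\end{Lem}
\begin{proof}
The component $u_n$ is continuous in $(P,f)$, linear in $f$, and a polynomial of degree at most $n$ in $P$. It depends only on the $f_l$ with $l\leq n-m$. One of the closed sets $\{(P,f)\colon\|u_n\|\leq K^n\text{ for all }n\}$, $K\in\NN$, has an interior point $(P^0,f^0)$. By linearity, (\ref{U}) holds on a ball $\|P-P^0\|\leq\varepsilon$. A polynomial of degree $n$ bounded by $1$ for $|s|\leq\varepsilon$ is bounded by $(|s|/\varepsilon)^n$ for $|s|\geq\varepsilon$. Applying this on complex lines through $P^0$, we get (\ref{U}) on every bounded set of operators. The $M$-bounded case follows by a dilation of $(t,z)$.
\end{proof}

Let $\mathcal S(\theta)$ be the set of univalent maps $\phi\colon\DD\to\CC$ with $\phi(s)=e^{2\pi i\theta}s+O(s^2)$. An \emph{invariant curve} is a Jordan curve $\Gamma\subset\DD$ around $0$ with $\phi(\Gamma)=\Gamma$. The Riemann map of its interior conjugates $\phi$ to a rotation. So the punctured interior is foliated by analytic invariant curves, which we call \emph{inner curves}. The next lemma is a finite version of Yoccoz's construction of nonlinearisable germs \cite{Y}. We need linearisable maps, so we give a proof.

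\begin{Lem}\label{le:yoccoz}
Let $\theta$ be irrational and not a Brjuno number. There are arbitrarily small $\rho>0$ for which some $\phi\in\mathcal S(\theta)$ has an inner curve $\Gamma$ with $\min_\Gamma|s|=\rho$ and $\max_\Gamma|s|=2\rho$.
\end{Lem}
\begin{proof}
All constants in this proof are universal, and $c_0<1$ is fixed in Step 3. Let $R(\theta)$ be the infimum of $\min_\Gamma|s|$ over all $\phi\in\mathcal S(\theta)$ and all invariant curves with $\max_\Gamma|s|=c_0$. Clearly $R\leq1$ and $R(k\pm\theta)=R(\theta)$ for $k\in\ZZ$. We shall prove
\begin{equation}\label{eq:R}
R(\beta)\leq C\beta R(1/\beta)^\beta\qquad(0<\beta<1/2).
\end{equation}
Iterating (\ref{eq:R}) and using the divergence of (\ref{eq:brj}), we get $R(\theta)=0$. The lemma follows, because the ratio $\max|s|/\min|s|$ varies continuously along the inner curves and tends to $1$ at the centre.

\medskip
\textit{Step 1. Gluing.}
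Take $g\in\mathcal S(1/\beta)$ with an invariant curve $\Gamma$ such that $\max_\Gamma|s|=c_0$. By Koebe's theorem, in a coordinate $s=c_1e^{2\pi iW}$ the map $g$ lifts to $\tilde g(W)=W+1/\beta+\eta(W)$, where $\eta$ is $1$-periodic and $|\eta|+|\eta'|\leq10^{-2}e^{-2\pi\IM W}$ for $\IM W\geq0$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/4,\infty)$, with $0\leq\chi'\leq5$. Put
$$\Lambda(W):=W+\chi(\RE W)\,\eta(W-1/\beta).$$
This map is $C^1$-close to the identity. Its Beltrami coefficient $\nu$ is supported in the half-strip $\Sigma=\{0\leq\RE W\leq1/4,\ \IM W\geq0\}$, and $|\nu|\leq e^{-2\pi\IM W}/10$. To the left of $\Sigma$ we have $\Lambda(W)=W$, and to the right $\Lambda(W)=\tilde g(W-1/\beta)$. Hence $\Lambda^{-1}(\Lambda(W)+1)=W+1$ unless $-1<\RE W<1/4$.

Regard $\nu$ as given on the cylinder $\CC/\beta^{-1}\ZZ$, and remove from the cylinder the rectangle $\{-1\leq\RE W\leq1/4,\ |\IM W|\leq1\}$. Define $\tilde f(W):=\Lambda^{-1}(\Lambda(W)+1)$ on the half-strip above this rectangle, and $\tilde f(W):=W+1$ elsewhere. Since $1/\beta>2$, the map $\tilde f$ is injective and preserves $\nu$. It extends continuously to both ends of the cylinder.

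\medskip
\textit{Step 2. Straightening.}
The coordinate $\zeta:=\beta/(1-e^{-2\pi i\beta W})$ identifies the completed cylinder with the Riemann sphere, and the upper end with $0$. We have
\begin{equation}\label{eq:zeta}
|\zeta|\geq\big(2\pi|W|e^{\pi|W|}\big)^{-1},\qquad\text{and}\qquad|\zeta|\leq(2\pi\IM W)^{-1}\quad\text{if }\IM W>0.
\end{equation}
So $\tilde f$ is defined and finite on a disc $|\zeta|<c_2$, and $|\nu|\leq\min(1/10,C|\zeta|)$. Let $\Psi$ be the quasiconformal map with coefficient $\nu$ fixing $0,1,\infty$. By the Teichm\"uller--Wittich--Belinskii theorem \cite[Ch.~V, \S6]{LV}, this bound on $\nu$ implies that $\Psi(\zeta)/\zeta$ has a nonzero limit at $0$ and that $C^{-1}\leq|\Psi(\zeta)/\zeta|\leq C$ for $|\zeta|\leq1$. Thus $f:=\Psi\circ\tilde f\circ\Psi^{-1}$ is univalent on a disc of radius $c_3$, with $f(0)=0$ and $f'(0)=e^{2\pi i\beta}$.

\medskip
\textit{Step 3. The curve.}
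The lift $\tilde\Gamma$ of $\Gamma$ is invariant under $\tilde g$ and under $W\mapsto W+1$. The map $\Lambda$ identifies the upper part of the cylinder with the quotient by $\tilde g$, and $\tilde f$ with the unit translation. So $\tilde\Gamma$ defines a Jordan curve $\Gamma'$ around $0$ with $f(\Gamma')=\Gamma'$. By (\ref{eq:zeta}) we can fix $c_0$ so small that $\Gamma'$ lies in the disc of radius $c_3$.

A lowest point of $\tilde\Gamma$ can be chosen with $-3/2\leq\RE W\leq-1/2$. Hence $\max_{\Gamma'}|s|\geq c_4$. A highest point can be chosen with $|\RE W+1/(2\beta)|\leq1/2$, and there $|\zeta|\leq\beta e^{-2\pi\beta\IM W}$. Hence $\min_{\Gamma'}|s|\leq C\beta(\min_\Gamma|s|)^\beta$. Now dilate by the factor $1/\min(c_3,c_4/c_0)$ and, if necessary, pass to the inner curve with $\max|s|=c_0$. This proves (\ref{eq:R}).
\end{proof}

The last lemma concerns a model of the boundary conditions. It is here that three critical roots differ from two.

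\begin{Lem}\label{le:model}
Suppose that $r\geq3$, or that $r=2$ and $\omega$ is a root of unity. There are polynomials $\psi_1,\dots,\psi_r$ vanishing at $0$ such that the operator
$$(\Lo_0g)(\xi):=\Big(B_1g(\xi),\ B_2\big(e^{\psi_i(\xi)}g_i(\mu_i\xi)\big)_i\Big)$$
is invertible on $L^2(\TT,\CC^r)$, and $\Lo_0^{-1}$ maps some constant vector to a function with a nonzero Fourier coefficient of negative index.
\end{Lem}
\begin{proof}
\textit{Step 1. An exchange of arcs.}
We construct finite unions of open arcs $E_i\subset\TT$ such that, outside a finite set,
\begin{equation}\label{eq:tile}
\sum_i\mathbf 1_{E_i}=r_+\qquad\text{and}\qquad\sum_i\mathbf 1_{\mu_iE_i}=r_+.
\end{equation}
Let $r$ be odd. Number the roots counterclockwise modulo $r$, choose $a$ with $2a+r_+\equiv0\pmod r$, and let $E_i$ be the arc from $\mu_{i+a}$ to $\mu_{i+a+r_+}=\mu_{i-a}$. The first identity is clear. The arc $\mu_iE_i$ begins at $\mu_i\mu_{i+a}$, which is the end of $\mu_{i+a}E_{i+a}$. So the second sum has no jumps, and it has the same integral as the first.

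If $r\geq4$ is even, we apply this construction to the first $r-1$ roots. We put $E_r=\emptyset$ if $r_+\leq r-2$. If $r_+=r-1$, we put $E_r=\TT$ and use the multiplicity $r_+-1$ for the other arcs. If $r=2$ and $\omega^q=1$, we take $E_1=\{\RE\xi^q>0\}$ and $E_2=\{\RE\xi^q<0\}$.

Let $b:=-1$ if $E_r=\emptyset$, and $b:=1$ otherwise. For each $i$ choose a real trigonometric polynomial with mean $b$ which is positive on $E_i$, negative off $\overline{E_i}$, and has simple zeros on $\partial E_i$. If $E_i$ is $\emptyset$ or $\TT$, it is the constant $b$. Otherwise it changes sign, and its mean can be adjusted by multiplying it by a positive trigonometric polynomial. Write it as $\RE\varphi_i$, where $\varphi_i$ is a polynomial and $\varphi_i(0)=b$. For a real $\eta$, chosen below, and large $M$ put
$$\mathcal A_i(\xi):=\exp\big(M\varphi_i(e^{-\eta/M}\xi)\big),\qquad\psi_i(\xi):=M\big(\varphi_i(e^{-\eta/M}\xi)-b\big).$$
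The values $\varphi_i(\xi_0)$, $\xi_0\in\partial E_i$, are imaginary. By Dirichlet's theorem we can let $M\to\infty$ along a sequence for which all $e^{M\varphi_i(\xi_0)}$ tend to $1$.

\medskip
\textit{Step 2. Uniform invertibility.}
Multiply the second component of $\Lo_0$ by $e^{Mb}$ and use the unknowns $v_i(\xi):=(1+|\mathcal A_i(\xi)|)g_i(\mu_i\xi)$. Call the resulting operator $\mathcal M$. At each point of $\TT$ it has $r_-$ equations of the first kind and $r_+$ equations of the second kind. The value $v_i(\xi)$ enters those of the first kind at $\mu_i\xi$ and those of the second kind at $\xi$, with the weights
$$\frac{(1,\mathcal A_i(\xi))}{1+|\mathcal A_i(\xi)|}.$$
We claim that $\|\mathcal M^{-1}\|\leq C$ for all large $M$ in our sequence.

Let $J_i:=\{\xi_0e^{is/M}\colon\xi_0\in\partial E_i,\ |s|\leq L\}$, where $L$ is large. Outside $J_i$ replace the weights by $(0,\mathcal A_i/|\mathcal A_i|)$ on $E_i$, and by $(1,0)$ off $E_i$. This changes $\mathcal M$ by at most $Ce^{-cL}$ in norm. Now each unknown outside $J_i$ enters the equations of one kind at one point only, and the operator splits into finite systems of two types.

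The equations of the second kind at $\xi\notin\bigcup J_i$ form a system in the unknowns $v_i(\xi)$ with $\xi\in E_i$. Those of the first kind at $\xi\notin\bigcup\mu_iJ_i$ form a system in the unknowns $v_i(\mu_i^{-1}\xi)$ with $\xi\notin\mu_iE_i$. We call these systems \emph{regular}. By (\ref{eq:tile}) they are square. Their matrices are maximal square submatrices of $B_2$ or $B_1$, up to unimodular factors in the columns. So they are uniformly invertible.

The remaining equations form one finite system for each $s\in[-L,L]$. It consists of the equations of the first kind on $e^{is/M}\bigcup\mu_i\partial E_i$ and those of the second kind on $e^{is/M}\bigcup\partial E_i$. For $\xi_0\in\partial E_i$ we have, uniformly for $|s|\leq L$,
$$\mathcal A_i(\xi_0e^{is/M})\to e^{\gamma(s+i\eta)},\qquad\text{where }\gamma:=\sqrt{-1}\,\xi_0\varphi_i'(\xi_0),\quad\RE\gamma\neq0.$$
Up to unimodular factors in the columns, the matrix of the system therefore tends to $\mathcal N(s+i\eta)$. Here $\mathcal N(\sigma)$ is the matrix with the weights $(1,e^{\gamma\sigma})/(1+|e^{\gamma\sigma}|)$ at the endpoints, and it depends on neither $L$ nor $\eta$.

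As $s\to\pm\infty$, one of the two weights at each endpoint tends to zero. So $\mathcal N(s+i\eta)$ approaches, up to unimodular factors in the columns, the direct sum of the regular systems at the points just after, respectively just before, the given points. Hence $\mathcal N$ is square, and it is uniformly invertible for large $|s|$. Its determinant is a positive function times an entire function of $\sigma$, which is therefore not identically zero. Choose $\eta$ so that this entire function has no zeros on the line $\IM\sigma=\eta$. Then $\sup_{s\in\RR}\|\mathcal N(s+i\eta)^{-1}\|<\infty$. Taking first $L$ and then $M$ large, we obtain the claim.

\medskip
\textit{Step 3. The inverse does not preserve the Hardy space.}
Choose $e\in\CC^{r_-}$ outside the span of the columns of $B_1$ whose index $i$ has $E_i=\emptyset$. This is possible, since there is at most one such column, and if there is one then $r_-\geq2$. Let $g:=\Lo_0^{-1}(e,0)$. Suppose that $g$ belongs to the Hardy space for all large $M$ in our sequence. If $E_i\neq\emptyset$, then by Jensen's inequality (with normalised arc length)
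$$\log|g_i(0)|\leq\int_\TT\log|g_i|\leq\log\|v_i\|_{L^2}-\int_\TT\log(1+|\mathcal A_i|)\longrightarrow-\infty.$$
This contradicts $B_1g(0)=e$.
\end{proof}

\section{Divergent solutions}
\begin{Th}\label{th:brj}
If $r=2$ and $\theta$ is irrational but not a Brjuno number, then divergence is generic.
\end{Th}
\begin{proof}
Suppose not, so that (\ref{U}) holds. Put $\vartheta':=(1+\vartheta)/2$ and fix $\varepsilon>0$ with $e^{3\varepsilon}\max(\vartheta',0.6)<1$. We shall choose a small $\delta$, then a small $\rho$, and finally let $N\to\infty$. Note that $m_-=j-1$ and $m_+=\alpha-1$.

\medskip
\textit{Step 1. The operator.}
Take $\phi$, $\Gamma$ and $\rho$ from Lemma \ref{le:yoccoz}. Put
$$t(s):=\frac{\phi(s)-s}{\mu_1-\mu_2}=\frac s{\mu_2}+O(s^2),$$
let $s(t)$ be the inverse function, and let $\kappa(t):=s(t)-\mu_2t=O(t^2)$. The operator $P:=p(\partial_t-\kappa'(t)\partial_z,\partial_z)$ has symbol $p$. By Koebe's theorem its coefficients are $M$-bounded, with $M$ depending only on $p$.

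In the coordinates $t$ and $\tilde z:=z+\kappa(t)$ we have $P=p(\partial_t,\partial_{\tilde z})$. The functions $\ell_i:=\tilde z+\mu_it$ coincide on $t=0$. On $z=0$ they equal $\ell_2=s$ and $\ell_1=\phi(s)$, where $s=s(t)$.

Let $h(s)=s+O(s^2)$ linearise $\phi$ inside $\Gamma$. It is univalent for $|s|<\rho$. The coordinates defined by $y+\mu_ix=h(\ell_i)$, $i=1,2$, satisfy (\ref{eq:Phi}). Hence, after the dilation $(t,z)\mapsto(\rho t,\rho z)$, Lemma \ref{le:linear} applies with a bound $M$ depending only on $p$.

\medskip
\textit{Step 2. A good range of degrees.}
Let $q$ be a large denominator of a convergent of $\theta$. The arguments of the points $A\omega^{l+j+1}$, $q\leq l<2q$, are at least $\pi/q$ apart. Order these points by the distance of their argument from $0$. By Lemma \ref{le:toep}(c), the $k$-th one has $\tau_l\leq Cq/k$ for $k\geq2$. So $\sum\log\tau_l\leq Cq$ when one index is omitted. Cut $[q,2q)$ into $\lfloor1/(3\delta)\rfloor$ intervals of nearly equal length. One of them avoids the omitted index and carries at most $C\delta q$ of the sum. Thus there are arbitrarily large $N$ with
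\begin{equation}\label{eq:window}
\sum_{0\leq k\leq\delta N}\log\tau_{N-m+k}\leq C\delta N,
\end{equation}
where $C$ depends only on $p$.

\medskip
\textit{Step 3. A special solution.}
For such $N$ let $v:=t^{N-m_+}z^{m_+}$. Let $u$ be the formal solution of order at least $N$ of $Pu=0$, $u-v=O(t^jz^\alpha)$. From now on $u_n$ denotes its components in the coordinates $(t,\tilde z)$.

Applying (\ref{U}) to $u-v$ we get $\|u_n\|\leq K^n$, with $K$ independent of $\rho$ and $N$. Next apply Lemma \ref{le:linear} to the dilated series $u-v$, and use (\ref{eq:window}) and (\ref{eq:comp}). If $\delta$ is small in terms of $p$ and $\varepsilon$, we obtain
$$\|u_n\|\leq e^{\varepsilon N}\rho^{N-n}\qquad(N\leq n\leq(1+\delta)N)$$
for large $N$. We may assume $3^\delta<e^{\varepsilon/2}$, and we take $\rho$ so small that $K^2(3\rho)^\delta\leq1$. Using the second bound for $n\leq(1+\delta)N$ and the first one for larger $n$, we get
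\begin{equation}\label{eq:narrow}
\sum_nn^m\|u_n\|\sigma^n\leq e^{2\varepsilon N}\sigma^N\qquad(0<\sigma\leq3\rho).
\end{equation}

\textit{Step 4. A functional equation.}
By (\ref{eq:dec}), $u_n=g_{1n}\ell_1^n+g_{2n}\ell_2^n+h_n^-+h_n^+$. Since $u=O(t^j)$, we have $(q_-(S)u_n)[0]=0$, and so
$$q_-(\mu_1)g_{1n}+q_-(\mu_2)g_{2n}=O(\vartheta^n\|u_n\|).$$
The operator $q_+(\partial_t,\partial_{\tilde z})$ annihilates $h_n^+$. It has order $\alpha-1$, so on $z=0$ it gives the same result for $u$ and for $v$, namely $d(t)t^{N-m_+}$ with $d(t):=m_+!\,q_+(-\kappa'(t))$. Note that $d(t)\neq0$ for small $t$. Moreover,
$$|(q_+(S)h_n^-)(t,\tilde z)|\leq C\|u_n\|(\vartheta|t|+|\tilde z|)^{n-m_+}.$$
At the point of $z=0$ corresponding to $s\in\Gamma$, the numbers $|t|$ and $|\phi(s)|$ equal $|s|(1+O(\rho))$, and $|\tilde z|=O(\rho|s|)$. Put
$$Y(s):=q_+(\mu_2)\sum_n\frac{n!}{(n-m_+)!}\,g_{2n}s^{n-m_+}.$$
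By (\ref{eq:narrow}), for small $\rho$ and $s\in\Gamma$,
\begin{equation}\label{eq:fe}
Y(s)-AY(\phi(s))=d(t(s))\,t(s)^{N-m_+}+O\big(e^{2\varepsilon N}(\vartheta'|s|)^N\big),\qquad Y(s)=O\big(e^{2\varepsilon N}|s|^N\big),
\end{equation}
with constants independent of $N$.

\medskip
\textit{Step 5. The contradiction.}
On $\Gamma$ the map $\phi$ is analytically conjugate to an irrational rotation, and $|t(s)|$ is a nonconstant real analytic function. So there is an orbit segment $s_0,\dots,s_J$ in $\Gamma$ such that the numbers $|t(s_l)|$ are distinct,
$$|s_0|,|s_J|\leq1.1\rho\qquad\text{and}\qquad\sigma:=\max_{l<J}|s_l|\geq1.9\rho.$$
Multiply (\ref{eq:fe}) at $s_l$ by $A^l$ and sum over $l<J$. We obtain
$$\sum_{l<J}A^ld(t(s_l))\,t(s_l)^{N-m_+}=O\big(e^{2\varepsilon N}\max(\vartheta',0.6)^N\sigma^N\big)=O(e^{-\varepsilon N}\sigma^N).$$
As $N\to\infty$, one term dominates the left-hand side, and its modulus is at least $c(1-C\rho)^N\sigma^N$. For small $\rho$ this is impossible.
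\end{proof}

\begin{Th}\label{th:three}
If $r\geq3$, or if $r=2$ and $\omega$ is a root of unity, then divergence is generic.
\end{Th}
\begin{proof}
Suppose again that (\ref{U}) holds. Take $\psi_i(t)=\sum_{d=1}^{d_0}\psi_{id}t^d$ from Lemma \ref{le:model} and put
$$P_N:=p(\partial)-\frac1N\sum_i\psi_i'(t)\,p_i(\partial)E.$$
This operator has order $m$ and symbol $p$. Fix $\rho\in(0,1)$. For large $N$, the operator obtained from $P_N$ by the substitution $u(t,z)=w(t/\rho,z/\rho)$ has $M$-bounded coefficients, where $M$ depends only on $p$. So (\ref{U}) gives
\begin{equation}\label{eq:Urho}
\|w_n\|\leq K^n\max_{l\leq n}\rho^{n-l}\|(P_Nw)_{l-m}\|
\end{equation}
for all $w=O(t^jz^\alpha)$ of order at least $N_0+m$, with $K$ independent of $\rho$.

Let $\delta>0$ be small. By Dirichlet's theorem there are arbitrarily large $N$ with $|\mu_i^N-1|\leq\delta$ for all $i$. Put $L:=\lfloor\delta N\rfloor$ and $I:=\{N-L,\dots,N-1\}$. In Steps 1--3 the constants do not depend on $\delta$, $\rho$ or $N$.

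\medskip
\textit{Step 1. Approximate solutions.}
For $w=\sum_{n\in I}w_n$ and $n\in I$ we have $\frac{(n-m)!}{n!}(P_Nw)_{n-m}=p(S)w_n-(\Ro w)_n$, where
$$(\Ro w)_n[k]=\frac1N\sum_{i,d}d\psi_{id}\big((k/N)^{d-1}+O(\delta)\big)\,(p_i(S)w_{n-d})[k-d+1]$$
and entries with negative index are zero. Let $g=(g^-,g^+,g^0)\in\ell^2(I,\CC^m)$, extended by zero, with $g^0=(g_i)$. Denote by $\xi$ the shift, $(\xi g)_n=g_{n-1}$. For $n\in I$ put
$$w_n^0[k]:=\sum_i\mu_i^k\big(e^{\psi_i(k\xi/(\mu_iN))}g_i\big)_n+h_n^-[k]+h_n^+[k],$$
where $h^\pm_n$ correspond to $g_n^\pm$ as in (\ref{eq:dec}).

We have $p(\mu_i)=0$, $p'(\mu_i)=p_i(\mu_i)$, and $p_l(\mu_i)=0$ for $l\neq i$. By Taylor's formula in $x=k/N$, the $i$-th summand contributes the same term
$$\frac1N\,\mu_i^kp_i(\mu_i)\big(\xi\psi_i'(x\xi/\mu_i)\,e^{\psi_i(x\xi/\mu_i)}g_i\big)_n$$
to $(p(S)w_n^0)[k]$ and to $(\Ro w^0)_n[k]$. The error is $O(\delta\bar g_n/N)$, where $\bar g_n:=\sum_{d\geq0}2^{-d}|g_{n-d}|$. The sequences $h_n^\pm$ are annihilated by $p(S)$ and decay geometrically. Hence $e_n:=p(S)w_n^0-(\Ro w^0)_n$ satisfies
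$$\sum_k|e_n[k]|\leq C\delta\bar g_n.$$

\textit{Step 2. Exact solutions.}
Define $w_n^1:=G((\Ro w^1)_n-e_n)$ recursively for $n\in I$, and put $w:=w^0+w^1$. Then $(P_Nw)_{n-m}=0$ for $n\in I$. Use the norm $\|u\|_\beta:=\max_ke^{-\beta k/N}|u[k]|$. By Lemma \ref{le:toep}(a), for large $N$,
$$\|G(\Ro w^1)_n\|_\beta\leq\frac C\beta\sum_{d=1}^{d_0}\|w^1_{n-d}\|_\beta,\qquad\|Ge_n\|\leq C\delta\bar g_n.$$
Fixing $\beta\geq2Cd_0$, we conclude that $(\sum_n\|w_n^1\|^2)^{1/2}\leq C\delta\|g\|_{\ell^2}$.

\medskip
\textit{Step 3. The boundary conditions.}
Identify $g\in\ell^2(\ZZ,\CC^m)$ with the function $\sum_ng_n\xi^{n-N}$ on $\TT$, and put
$$\Lo g:=\Big(g^-+B_-g^0,\ \ g^++B_+\big(e^{\psi_i(\xi)}g_i(\mu_i\xi)\big)_i,\ \ \Lo_0g^0\Big).$$
The matrix of $\Lo$ is lower triangular in $n$, and it decays faster than any exponential away from the diagonal. Let $\Pi$ be the projection onto the indices in $I$.

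In the first entries of $w^0_n$ we have $k/N=O(1/N)$, and in the last ones $k/N=1+O(\delta)$. Also $\mu_i^n=\mu_i^{n-N}(1+O(\delta))$. So the computation leading to (\ref{eq:Bh}), together with Step 2, shows that the linear map $g\mapsto(\Bo w_n)_{n\in I}$ equals $\Pi\Lo\Pi+\mathcal E$, where $\mathcal E=\Pi\mathcal E\Pi$ and $\|\mathcal E\|\leq C\delta$.

By Lemma \ref{le:model}, $\Lo$ is invertible. Moreover, there are a sequence $a$ supported at the index $N$ and an integer $n_*\geq1$ such that the last block of $\Lo^{-1}a$ is nonzero at the index $N-n_*$. Neither this value nor $n_*$ depends on $N$. For small $\delta$ the sequence $g:=(\Lo+\mathcal E)^{-1}a$ therefore satisfies $\|g\|_{\ell^2}\leq C$ and $|g^0_{N-n_*}|\geq c$.

Let $w$ be the solution of Step 2 built from $\Pi g$. The first $m_-+r$ entries of $w_n$ are $\sum_i\mu_i^kg_{in}+h_n^-[k]+O(\delta)$, and they determine $g_n^0$ up to $O(\delta)$. So we can fix $\delta$ such that
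\begin{equation}\label{eq:lower}
\|w_{N-n_*}\|\geq c>0.
\end{equation}

\textit{Step 4. The contradiction.}
Let $g^<$ be the part of $g$ with indices below $N-L$. Since $\Pi a=0$ and $\Lo$ is lower triangular, $\Bo w_n=-(\Lo g^<)_n$ for $n\in I$. Hence $|\Bo w_n|\leq C_\rho\rho^{n-N+L}$. Replace the first $j$ and the last $\alpha$ entries of each $w_n$ by zero. The resulting polynomial $\tilde w$ is $O(t^jz^\alpha)$, and
$$\|\tilde w_n-w_n\|+\|(P_N\tilde w)_{n-m}\|\leq C_\rho N^m\rho^{n-N+L}\qquad(n\in I).$$
Now (\ref{eq:Urho}) gives $\|w_{N-n_*}\|\leq C_\rho N^mK^N\rho^{L-n_*}$. If $K\rho^\delta<1$, this tends to zero as $N\to\infty$, contrary to (\ref{eq:lower}).
\end{proof}

\section{Characterisation of the convergence property}\label{sec:main}
\begin{Th}[Main theorem]\label{th:main}
Let $j,\alpha\geq1$ and let $p\neq0$ be a form of degree $j+\alpha$. If $0<|\lambda_\alpha|=|\lambda_{\alpha+1}|<\infty$, assume that the roots of this modulus are simple. Then $p$ has the convergence property if and only if one of the following holds:
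\begin{enumerate}
\item[(i)] $|\lambda_\alpha|>|\lambda_{\alpha+1}|$;
\item[(ii)] $\lambda_\alpha$ and $\lambda_{\alpha+1}$ are the only roots of their modulus, $\lambda_\alpha/\lambda_{\alpha+1}=e^{2\pi i\theta}$ with a Brjuno number $\theta$, and (\ref{L}) holds.
\end{enumerate}
In all other cases, either $p(\partial)$ itself has a divergent solution or divergence is generic.

In case (i), and in case (ii) under condition (\ref{B}), every formal solution with symbol $p$ of every nonlinear problem (\ref{eq:nonlin}) converges.
\end{Th}
\begin{proof}
Convergence is Theorem \ref{th:conv}. Suppose that neither (i) nor (ii) holds. If (\ref{L}) fails, we apply Proposition \ref{pr:L}. This covers the case $|\lambda_\alpha|=|\lambda_{\alpha+1}|\in\{0,\infty\}$. If (\ref{L}) holds, then $T_N$ is invertible for large $N$, and Theorem \ref{th:brj} or Theorem \ref{th:three} applies.
\end{proof}

For the classical Goursat problem no assumption on the roots is needed.

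\begin{Cor}\label{co:second}
For $j=\alpha=1$ and $p\neq0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $p$ has the convergence property;
\item[(b)] every formal solution with symbol $p$ of every problem (\ref{eq:nonlin}) converges;
\item[(c)] $|\lambda_1|\neq|\lambda_2|$, or $\lambda_1/\lambda_2=e^{2\pi i\theta}$ with a Brjuno number $\theta$.
\end{enumerate}
\end{Cor}
\begin{proof}
If $r=2$ then $A=1$. For a Brjuno number $\theta$, Lemma \ref{le:toep}(c) gives $\tau_N\leq C\Omega(N+2)$ for large $N$, so (\ref{B}) holds. Thus (c) implies (b), and (b) implies (a).

By Theorem \ref{th:main} it remains to show that (a) fails for a finite nonzero double root. We may take $p=(\lambda-\zeta)^2$. Put $X:=\partial_t-\partial_z$. The function
$$w:=(e^t-1)\frac{t+z}{e^{t+z}-1}$$
satisfies $X^2w=Xw$ and $w-t=O(tz)$, and it is not entire. Hence $u:=\sum n!\,w_n$ diverges. It solves $X^2u=(E+2)Xu$, $u-t=O(tz)$, and this problem has symbol $p$.
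\end{proof}

\begin{Rem}
If $r=2$ and $|A|\neq1$, then $\tau_N$ is bounded for large $N$, so (\ref{L}) and (\ref{B}) hold. The Brjuno condition is then necessary and sufficient, for linear and for nonlinear equations, although the matrices $T_N$ produce no small divisors. For $m\geq3$, almost every critical symbol has $r=2$, $|A|\neq1$ and a Brjuno number $\theta$. So convergence holds almost everywhere on the critical hypersurface. It fails on a dense subset of it, where $\omega$ is a root of unity.
\end{Rem}

\begin{Ex}
Let $j=2$, $\alpha=1$ and $p=(\lambda^2-\zeta^2)(2\lambda-\zeta)$. Here $\omega=-1$ and $A=-3$. The numbers $\tau_N$ are bounded for large $N$, and all formal solutions for $p(\partial)$ converge. Nevertheless, for variable coefficients divergence is generic by Theorem \ref{th:three}.
\end{Ex}

\section{Final remarks}
Two questions are not settled here. The first concerns multiple critical roots for $m\geq3$. We expect that they always destroy the convergence property, as they do for $m=2$. The second concerns nonlinear equations with $m\geq3$, $r=2$ and $|A|=1$, where we do not know whether (\ref{B}) can be weakened to (\ref{L}).

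It would also be natural to carry the characterisation over to the Gevrey classes of \cite{MY,Mic}, and to ask in what sense the divergent solutions of Theorem \ref{th:three} can be summed.

\end{document}
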